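\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cA}{{\cal A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{The rigidity of astronomical time and the Pioneer anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the desynchronizations of astronomical and atomic time
that are compatible with the cartography of the solar system, in the
approximation of Keplerian orbits and instantaneous ranging. Ra\~nada and
Tiemblo proposed that one such desynchronization produces the Pioneer
anomaly without disturbing the planetary data. Here the relation between
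the two times is any continuous increasing function, the measured
distances are distorted by $m$ further arbitrary functions of time, and
all the orbital elements may be refitted. We prove that: i) if the ranges
to $m+2$ planets can be fitted on an interval, however short, the
distortion is a mere change of units and gives no anomaly to any
spaceship; this holds for all eccentric orbits with distinct periods;
ii) $m+1$ planets never suffice; and iii) a small distortion that leaves
residuals of size $\epsilon$ differs from a change of units by at most
$C\epsilon$, away from degenerate configurations, with $C$ independent of
the length of the interval. For slow changes of the clock and of the
light speed we find the constant explicitly, to first order and for long
intervals. We estimate that imitating the anomaly in this way would leave
residuals of at least $100$ km in the distance to Mars.
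\end{abstract}

\maketitle
\tableofcontents

\section{The Pioneer anomaly and the clocks}

This paper answers a question raised by Ra\~nada and Tiemblo
\cite{RT08,RT09}: can the atomic and the astronomical clocks drift apart
so as to produce the Pioneer anomaly while respecting the cartography of
the solar system? They answered yes, for a quadratic drift. We show that
for Keplerian planets the answer is no, whatever the form of the drift,
and we find exactly how many planets are needed to exclude it.

The anomaly, reported by Anderson {\it et al.} \cite{And98,And02}, is a
blue drift of the two-way Doppler residuals of Pioneer 10 and 11,
\begin{equation}
\dot\nu/\nu=2a_{\rm P}/c\simeq 5.8\times10^{-18}\ {\rm s}^{-1},\qquad
a_{\rm P}=(8.74\pm1.33)\times10^{-10}\ {\rm m\,s^{-2}} .
\label{anom}
\end{equation}

\subsection{The anomaly as a force}

A universal attraction of this size is excluded by the ranging of Mars
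\cite{And98}. A force on the ships alone is not, and Turyshev {\it et
al.} \cite{Tur12} found no statistically significant anomaly once the
recoil of thermal radiation is included. This is the accepted
explanation. The error of their thermal model is about $26\%$ of
$a_{\rm P}$, so the possible contribution of the clocks has to be settled
by other data.

\subsection{The anomaly as an acceleration of the clocks}

Anderson {\it et al.} tried several quadratic distortions of time and
abandoned them \cite{And02}. In \cite{RT08}, a coupling of the quantum
vacuum to gravity is argued to give the atomic time $\tau$ a march
$u=\dd\tau/\dd t=1+at$ with respect to the astronomical time $t$, with
$a=2a_{\rm P}/c$. Kopeikin \cite{Kop12} considered a drift of the time of
light propagation instead.

Particular laws of this kind have been tested. Hellings {\it et al.}
\cite{Hel83} limited a constant relative drift of the two clocks to
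$(0.1\pm0.8)\times10^{-11}$ yr$^{-1}$, well below the value
$a=1.8\times10^{-10}$ yr$^{-1}$ of \cite{RT08}. Much tighter limits now
exist on the first derivatives of the gravitational constant
\cite{Gen18,Bis21,Fie24}. It is also known that the cosmic expansion
enters Doppler tracking with a suppressing factor $v/c$
\cite{Lam06,Car06}.

Each of these tests assumes a law with a few constants. They do not say
whether some other law, together with a new determination of the orbits,
could remain hidden. The worry is a real one, since a free clock can
reproduce any monotonic stretch of the range of a single body. Reading
time from the planets is the old idea behind ephemeris time \cite{Cle57}.
Uniqueness questions have been studied for ranging with a known clock
\cite{Soi07} and, in linear theory, with finitely many clock parameters
\cite{Nay26}. We know of no earlier uniqueness theorem for planetary
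ranging in which both the clock and the orbits are arbitrary.

\subsection{Our result}

We prove such a theorem, with the optimal number of planets and with no
assumption of generic elements or incommensurable periods (Theorem
\ref{T1}). We then prove that it is stable under errors in the data
(Theorem \ref{T2}).

The main tool is a theorem of Ax \cite{Ax71}. Jaoui and Kirby
\cite[Cor.~5.13]{JK25} used it to show that distinct solutions of the
equation $w-\sin w=t$ are algebraically independent, and our Lemma
\ref{L1} adapts their idea to different orbits. The new step is Lemma
\ref{L2}, which compares two planetary systems that run on different
times.

\section{The desynchronization of the clocks and the quantities that a
radar measures}

\subsection{Range and Doppler shift}

Define the measured range $R(\tau)$ by saying that a wave crest received
at atomic time $\tau$ was sent at $\tau-2R/c$. Counting crests gives,
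apart from the fixed ratio of the transponder,
\begin{equation}
\nu_{\rm received}/\nu_{\rm sent}=1-\frac2c\,\frac{\dd R}{\dd\tau}.
\label{dop}
\end{equation}
The Doppler shift is therefore fixed by the range. Let $D(t)$ be the true
distance to the target and $c_{\rm astr}(t)$ the light speed in
astronomical time. Neglecting all changes during a round trip,
\begin{equation}
R(\tau)=\frac{cu}{c_{\rm astr}}\,D\big(t(\tau)\big).
\label{range}
\end{equation}

In \cite{RT08}, $c_{\rm astr}=cu$ and $t=\tau-a\tau^2/2$. The distance at
a given event is then measured correctly, as stressed in \cite{RT09}, but
it is assigned to the wrong date. For a ship receding at constant speed
$v$, Eqs.~(\ref{dop}) and (\ref{range}) give a drift
$\dot\nu/\nu=2av/c$. With $v=12.2$ km/s this is only $8\times10^{-5}a$.
The value $a$ was obtained in \cite{RT08} by applying the factor $u$ to
the emitted frequency without removing it from the received one.

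To cover any repair of that model, fix a set $\cA$ of $m\ge0$ nonnegative
integers. A {\it distortion} consists of a continuous, strictly
increasing function $t(\tau)$ and continuous functions $\lambda_p(\tau)$,
$p\in\cA$. It acts on every target by
\begin{equation}
R(\tau)=S\big(D(t(\tau))\big),\qquad
S(D)=D+\sum_{p\in\cA}\lambda_p(\tau)\,D^p .
\label{dist}
\end{equation}
The cases of interest are the following.\\
$\bullet$ $\cA=\emptyset$ is the model of \cite{RT08} with an arbitrary
march.\\
$\bullet$ $p=1$ allows an arbitrary light speed in (\ref{range}). It
includes the ``Quadratic in time'' model of \cite{And02}.\\
$\bullet$ $p=0$ allows a Doppler residual common to all targets. The
residual claimed in \cite{RT08} is $\lambda_0=-ac\tau^2/4$.\\
$\bullet$ $p=2$ allows a delay quadratic in the time of flight.

A distortion is {\it trivial} if $\tau=\kappa t+\tau_0$ and
$S(D)=\alpha D$, with constants $\kappa,\alpha>0$ and $\tau_0$. It is
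then a change of units. Indeed, if the positions ${\bf x}(t)$ obey
Newton's equations, so do $\alpha{\bf x}(t(\tau))$, with each $GM$
replaced by $\alpha^3GM/\kappa^2$. {\it A trivial distortion gives no
anomaly to any body.}

\subsection{Compatibility with the cartography}

Let $j=0$ denote the Earth and $j=1,\dots,N$ the planets. Their
heliocentric positions are
\begin{equation}
{\bf x}_j={\bf P}_j(\cos E_j-e_j)+{\bf Q}_j\sin E_j,\qquad
E_j-e_j\sin E_j=n_jt+M_j ,
\label{kep}
\end{equation}
where ${\bf P}_j\perp{\bf Q}_j$, $|{\bf P}_j|=a_j$ and
$|{\bf Q}_j|=a_j(1-e_j^2)^{1/2}$. Call the system {\it admissible} if
$0<e_j<1$ and the mean motions $n_j>0$ are distinct. Put
$D_j=|{\bf x}_j-{\bf x}_0|$.

Observers who ignore the distortion fit the ranges $R_j$ with a second
admissible system, written with primes, whose time is $\tau$. Its
elements need not be close to the true ones. The distortion is compatible
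with the cartography if some such fit is exact.

\begin{theorem}\label{T1}
Let $N\ge m+2$. If two admissible systems and a distortion satisfy
\begin{equation}
S\big(D_j(t(\tau))\big)=D_j'(\tau),\qquad j=1,\dots,N,
\label{fit}
\end{equation}
on an interval, then the distortion is trivial on that interval. If
$N=m+1$, then for every admissible true system there are an admissible
fitted system and a nontrivial distortion that satisfy (\ref{fit}) on
some interval.
\end{theorem}

Thus two planets exclude every march in the model of \cite{RT08}, and
three do so if the light speed is also arbitrary. Ranges have been
measured to five planets, from Mercury to Saturn \cite{Fie24}, which is
the number required for $\cA=\{0,1,2\}$.

\section{Why only a change of units is compatible with the cartography}

We give first the intuitive reason and then the proof. At each instant
the distortion has $m+1$ free values, which can absorb $m+1$ ranges. Once
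the $\lambda_p$ are eliminated, $m+2$ ranges leave two algebraic
equations between the positions in the two systems. Kepler's equation is
transcendental, however, and makes such coincidences hard to maintain.
One of them can be used to define $t(\tau)$. The second will turn out to
be impossible unless the two times are equivalent.

\subsection{The anomalies of one system}

Put $z_j=\exp(\ii E_j)$. Consider any finite list of anomalies, analytic
on an interval. Let $\Lambda$ be the lattice of integer vectors $q$ for
which $\sum q_jE_j$ is constant, and let $k$ be its rank. The quotient
$X$ of the lattice of all integer vectors by $\Lambda$ has no torsion.
Let $r$ be its rank and $\chi_j\in X$ the class of $E_j$.

Choose integer combinations $y_1,\dots,y_r$ of the anomalies that give a
basis of $X$. Each $z_j$ is a constant times the monomial of exponent
$\chi_j$ in the functions $\exp(\ii y_l)$. A Laurent polynomial in the
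$z_j$ thus defines an element of the ring ${\cal P}$ of Laurent
polynomials in $r$ indeterminates. The elements that vanish along the
motion form a prime ideal $\mathfrak p$. Its height is $h=r-d$, where $d$
is the transcendence degree over $\CC$ of the field $L$ generated by the
$z_j$.

Ax's theorem \cite{Ax71} says that if no nonzero integer combination of
the analytic functions $g_1,\dots,g_r$, $r\ge1$, is constant, then the
field generated by the $g_l$ and the $\exp g_l$ has transcendence degree
at least $r+1$ over $\CC$. Taking $g_l=\ii y_l$, we get
\begin{equation}
{\rm tr.deg}_{\CC}\,L(E_j,\ \mbox{all }j)\ \ge\ r+1=d+h+1 .
\label{ax}
\end{equation}

\begin{lemma}\label{L1}
Consider finitely many solutions of Kepler's equations (\ref{kep}) in the
same time $t$, with $n_j>0$ and $0<e_j<1$. If $z_j=z_l$, then $n_j=n_l$,
$e_j=e_l$ and $M_j\equiv M_l$ modulo $2\pi$. If the $z_j$ are distinct
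functions, they and $t$ are algebraically independent. In particular this
holds in any admissible system.
\end{lemma}

\pf By (\ref{kep}), $E_j\in L(t)$. So (\ref{ax}) gives $h=0$ and shows
that $t$ is transcendental over $L$. The first claim follows by
subtracting the two Kepler equations.

Now let the $z_j$ be distinct and suppose $0\ne q\in\Lambda$. Then
$(q\cdot n)t+\sum q_je_j\sin E_j$ is constant. Hence $q\cdot n=0$, and
$\sum q_je_j(z_j-z_j^{-1})$ is constant. Since $\mathfrak p=0$, monomials
with different exponents are linearly independent. If $q_j\neq0$, the
exponent $\chi_j\ne0$ must therefore equal $\pm\chi_l$ for some $l\ne j$.
Both anomalies increase, so $E_l=E_j+\beta$ with $\beta$ constant.

The same reasoning, applied to this relation, shows that
$e_l\sin(E_j+\beta)-e_j\sin E_j$ is constant. Thus
$e_l\exp(\ii\beta)=e_j$ and $z_l=z_j$, a contradiction. So $k=h=0$. \epf

\subsection{The anomalies of two systems with different times}

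Now apply the same notation to the list of the $2N+2$ anomalies of two
admissible systems. Write $w_j=\exp(\ii E_j')$, and write $(q,q')$ for
the elements of $\Lambda$.

\begin{lemma}\label{L2}
Let $\tau$ be an analytic function of $t$ with positive derivative. If it
is not affine, then $h\le1$ and $k\le1$.
\end{lemma}

\pf All the anomalies lie in $L(t,\tau)$, so (\ref{ax}) gives $h\le1$. By
Lemma \ref{L1}, the $\chi_j$ are linearly independent in $X\otimes\RR$,
and so are the $\chi_j'$. Equivalently, a nonzero $(q,q')$ in
$\Lambda\otimes\RR$ has $q\ne0$ and $q'\ne0$. For such a vector, Kepler's
equations give
\begin{equation}
(q\cdot n)\,t+(q'\cdot n')\,\tau+\Phi_q=0,\qquad
\Phi_q=\sum_j q_je_j\sin E_j+\sum_j q_j'e_j'\sin E_j'+{\rm const}.
\label{phi}
\end{equation}
Suppose that $k\ge2$.

{\it Case $h=0$.} By (\ref{ax}), $t$ and $\tau$ cannot both lie in $L$.
So the map $(q,q')\mapsto(q\cdot n,q'\cdot n')$ has rank at most one on
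$\Lambda\otimes\RR$. Take a nonzero vector in its kernel. It has
$\Phi_q=0$ in ${\cal P}$, and at least two of its $q_j$ are nonzero
because $q\cdot n=0$.

For each such $j$, the monomial of exponent $\chi_j$ in $\Phi_q$ must
cancel against a primed one. Hence $E_l'=E_j+{\rm const}$ for some $l$,
and
\[
\tau=(n_j/n_l')\,t+\ell_j(z_j),
\]
with $\ell_j$ a Laurent polynomial. Compare this formula for two values
of $j$. Since $t$ and the $z_j$ are independent, $\ell_j$ is constant.
Thus $\tau$ is affine, contrary to the hypothesis.

{\it Case $h=1$.} Now (\ref{ax}) shows that $t$ and $\tau$ are
algebraically independent over $L$. By (\ref{phi}), every vector of
$\Lambda$ has $q\cdot n=q'\cdot n'=0$ and $\Phi_q\in\mathfrak p$. So there
is a linear map
\[
\pi:X\otimes\RR\to\RR^2,\qquad
\pi(\chi_j)=(n_j,0),\quad \pi(\chi_j')=(0,n_j').
\]
Since ${\cal P}$ has unique factorization, $\mathfrak p$ is generated by
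one polynomial $f$.

For $0\ne g\in{\cal P}$, let $\Pi(g)$ be the convex hull of the images
under $\pi$ of its exponents. For a linear form $\omega$ on $\RR^2$, let
$g_\omega$ be the sum of the terms of $g$ on which $\omega\circ\pi$ is
largest. Then $(g\tilde g)_\omega=g_\omega\tilde g_\omega$ and
$\Pi(g\tilde g)=\Pi(g)+\Pi(\tilde g)$, as usual for Newton polygons.

Take $0\ne(q,q')\in\Lambda$. Let $j$ be the index with the largest $n_j$
among those with $q_j\ne0$, and define $l$ in the same way from $q'$. The
polygon $\Pi(\Phi_q)$ is the rhombus with vertices $(\pm n_j,0)$ and
$(0,\pm n_l')$. Each vertex comes from a single term, and the other terms
fall in the interior. So, for $\omega\ne0$, $(\Phi_q)_\omega$ is a
monomial or a binomial in $z_j^{\pm1}$ and $w_l^{\pm1}$.

If $\Pi(f)$ lay on a line, we would have $f=f_\omega$ for some
$\omega\ne0$. Then $f$ would divide $(\Phi_q)_\omega$, which would vanish
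along the motion. A monomial cannot vanish. The vanishing of the binomial
would give $\chi_j=\pm\chi_l'$, which is impossible because their images
under $\pi$ differ.

Therefore $\Pi(f)$, being a summand of the rhombus, is a parallelogram
with the same four normals. For $\sigma=\pm1$, let $\omega_\sigma$ be its
outer normal with signs $(+,\sigma)$. The polynomial $f_{\omega_\sigma}$
has at least two terms and divides a binomial with exponents $\chi_j$ and
$\sigma\chi_l'$. Its exponents thus lie on a line of $X\otimes\RR$
parallel to $\chi_j-\sigma\chi_l'$.

As $k\ge2$, there is another nonzero vector of $\Lambda$ whose $j$th
unprimed component is zero. Let $\tilde\jmath\ne j$ and $\tilde l$ be its
leading indices. The same argument applies to it, with the same $f$ and
$\omega_\sigma$, so
\[
\chi_j-\sigma\chi_l'=
b_\sigma\,(\chi_{\tilde\jmath}-\sigma\chi_{\tilde l}'),\qquad\sigma=\pm1 .
\]
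Applying $\pi$ gives $b_+=b_-=n_j/n_{\tilde\jmath}$. Adding the two
equations gives $\chi_j=b_+\chi_{\tilde\jmath}$, which contradicts the
independence of the $\chi_j$. \epf

\subsection{The distances}

Write $\rho_j=1-e_j\cos E_j$, so that $|{\bf x}_j|=a_j\rho_j$ and
$\dot E_j=n_j/\rho_j$. By Lemma \ref{L1}, we may treat the $z_j$ as
independent variables. Let $\partial_j=\ii z_j\,\partial/\partial z_j$,
or the same operator in $w_j$ when it acts on a primed quantity. The
squared distance
\begin{equation}
F_j=D_j^2=a_0^2\rho_0^2+a_j^2\rho_j^2-2\,{\bf x}_0\cdot{\bf x}_j
\label{F}
\end{equation}
is a Laurent polynomial in $z_0$ and $z_j$. The coefficient of
$z_j^{\pm2}$ is the nonzero constant $a_j^2e_j^2/4$, and likewise for
$z_0^{\pm2}$. The derivative $\partial_0F_j$ is nonzero and has degree at
most one in $z_j$.

Since each $D_j$ contains its own variable $z_j$, the $D_j$ are
algebraically independent. Hence every $m\times m$ minor of the matrix
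$(D_j^p)$, $p\in\cA$, is nonzero. Let $B$ be the $N\times(m+1)$ matrix
obtained by adding to it the column $\dot D_j$.

\begin{lemma}\label{L3}
(a) $F_j$ is not the square of a Laurent polynomial in $z_j$, even with
coefficients algebraic in the other variables. (b) At either root $z_j$
of $\rho_j=0$, $\partial_jF_j$ does not vanish identically in $z_0$. The
same holds with $0$ and $j$ exchanged. (c) Every $(m+1)\times(m+1)$ minor
of $B$ is nonzero.
\end{lemma}

\pf (a) Let ${\bf Y}$ be the position of the Earth, referred to the
center and axes of orbit $j$. Put $\ell=a_je_j$ and $b=|{\bf Q}_j|$. Then
\[
F_j=\ell^2\cos^2E_j-2a_jY_1\cos E_j-2bY_2\sin E_j+b^2+|{\bf Y}|^2 .
\]
Up to sign, a square root must have the form $\ell\cos E_j+\beta$ or
$\ii\ell\sin E_j+\beta$. The first requires $Y_2=0$ and
$Y_1^2/\ell^2-Y_3^2/b^2=1$. The second requires $Y_1=0$ and
$Y_2^2/\ell^2+Y_3^2/a_j^2=-1$. These are the focal conics of the ellipse.
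One is a hyperbola and the other has no real points, so neither contains
the orbit of the Earth.

(b) At $\rho_j=0$, Eq.~(\ref{F}) gives
$\partial_jF_j=-2{\bf x}_0\cdot(-{\bf P}_j\sin E_j+{\bf Q}_j\cos E_j)$.
There $\cos E_j=1/e_j$ and $\sin E_j$ is imaginary and nonzero. If this
vanished for all real $E_0$, the orbit of the Earth would lie on the line
perpendicular to ${\bf P}_j$ and ${\bf Q}_j$.

(c) Expand the minor as $\sum\gamma_j\dot D_j$. The cofactor $\gamma_j$
is nonzero and independent of $z_j$. By (b), the term $\gamma_j\dot D_j$
is infinite at $\rho_j=0$, while the other terms are finite there. \epf

\subsection{Proof of Theorem \ref{T1}}

For the first part we may keep just $N=m+2$ planets. For any set $J$ of
$m+1$ of them, eliminating the $\lambda_p$ from (\ref{fit}) gives
\begin{equation}
G(t,\tau):=\sum_{j\in J}\gamma_j(t)\,\big[D_j'(\tau)-D_j(t)\big]=0 ,
\label{G}
\end{equation}
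where the $\gamma_j$ are the cofactors just mentioned. In Steps 1 to 3 we
start from an arbitrary subinterval and shrink it as needed, avoiding in
particular the zeros of the distances and of the minors.

{\it Step 1. The clock is analytic on a subinterval.} The analytic
function $G$ of two variables is not identically zero, since the $D_j'$
are algebraically independent. Take a partial derivative of lowest order
that does not vanish on the whole graph of $t(\tau)$. It is obtained by
differentiating a function that does vanish on the graph. So a piece of
the graph is a regular analytic arc. Neither coordinate is constant on
it, and on a smaller piece $\tau(t)$ is analytic with positive
derivative. By Cramer's rule, the $\lambda_p$ then belong to the
algebraic extension $L_1$ of $L$ generated by the distances.

{\it Step 2. The clock is affine there.} Suppose not. The differentials
of $L_1$ over $\CC$ form a vector space of dimension $d=2N+2-k-h$ over
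$L_1$. It is spanned by $\theta_j=\dd z_j/(\ii z_j)$ and
$\theta_j'=\dd w_j/(\ii w_j)$. The linear relations among these
generators thus form a space of dimension $k+h$.

The vectors $\mu\in L_1^N$ with $\sum_j\mu_jD_j^p=0$ for all $p\in\cA$
form a space of dimension two. For each of them, (\ref{fit}) gives the
relation
\begin{equation}
\sum_{j=1}^N\mu_j\Big[\partial_0D_j'\,\theta_0'+\partial_jD_j'\,\theta_j'
-\frac{\partial S}{\partial D}(D_j)\,
(\partial_0D_j\,\theta_0+\partial_jD_j\,\theta_j)\Big]=0 .
\label{rel}
\end{equation}
Different $\mu$ give different relations, because $\partial_jD_j'\ne0$.
Hence $k+h\ge2$. Lemma \ref{L2} now gives $k=h=1$, so every relation has
the form (\ref{rel}).

A nonzero $(q,q')\in\Lambda$ gives the relation
$\sum q_j\theta_j+\sum q_j'\theta_j'=0$. Comparing its primed
coefficients with those of (\ref{rel}), and eliminating $\mu$, we find
\[
q_0'=\sum_{j=1}^N q_j'\;\frac{\partial_0F_j'}{\partial_jF_j'} .
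\]
This is an identity in the independent variables $w_0,\dots,w_N$. The
$j$th quotient depends only on $w_0$ and $w_j$, is nonzero, and tends to
zero as $w_j\to\infty$. Sending $w_1,\dots,w_N$ to infinity gives
$q_0'=0$. Sending all but $w_j$ to infinity then gives $q_j'=0$. Thus
$q'=0$, which is impossible. So $\tau=\kappa t+\tau_0$.

{\it Step 3. The distances are only rescaled.} Both systems now run on
the time $t$. By Lemma \ref{L1}, the distinct functions among the $z_j$
and $w_j$ are independent variables.

Let $j\ge1$ and suppose that $w_j$ is neither $z_0$ nor $z_j$. Choose
$J\ni j$ so as to omit the planet $l$, if any, for which $z_l=w_j$. Then
$w_j$ occurs in (\ref{G}) only through $D_j'$, which is absurd. Hence
$w_j\in\{z_0,z_j\}$ for every $j\ge1$. As $N\ge2$ and the $w_j$ are
distinct, some $j\ge1$ has $w_j=z_j$. Fix this $j$.

The $\lambda_p$ can be computed from $m$ planets other than $j$, so they
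do not depend on $z_j$. As $z_j\to\infty$, both $D_j$ and $D_j'$ grow
exactly like $z_j$. The equation $D_j'=S(D_j)$ therefore forces
$S(D)=\alpha D+\beta$, where $\alpha^2=(a_j'e_j'/a_je_j)^2$ is a
constant. Squaring gives $2\alpha\beta D_j=F_j'-\alpha^2F_j-\beta^2$, so
$\beta=0$ by Lemma \ref{L3}(a). Since distances are positive,
$\alpha>0$.

Finally, $F_j'(w_0,z_j)=\alpha^2F_j(z_0,z_j)$ implies $w_0=z_0$. Lemma
\ref{L1} and the coefficient of $z_0^2$ then give
\begin{equation}
\kappa=n_0/n_0',\qquad \alpha=a_0'/a_0,\qquad
n_0'\tau_0+M_0'-M_0\in2\pi\mathbb{Z}.
\label{const}
\end{equation}

{\it Step 4. The whole interval.} Every subinterval contains one on which
the distortion is trivial. By (\ref{const}), $\kappa$ and $\alpha$ are
the same on all of these. On a dense set, the continuous function
$\tau-\kappa t$ takes its values in a fixed arithmetic progression, so it
is constant. By continuity, $S(D)=\alpha D$ throughout. This proves the
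first part.

{\it Step 5. Fewer planets do not suffice.} Let $N=m+1$. By Lemma
\ref{L3}(c), there is an instant at which the square matrix $B$ is
invertible. Take a fitted system equal to the true one except for a small
change of $e_1$. The implicit function theorem solves (\ref{fit}) near
that instant, with $\dd t/\dd\tau$ close to one.

If this distortion were trivial, we would have
$F_1'(w_0,w_1)=\alpha^2F_1(z_0,z_1)$. Lemma \ref{L1} would give
$\{w_0,w_1\}=\{z_0,z_1\}$, and therefore $e_0'+e_1'=e_0+e_1$, which is
false. \epf

\section{The Pioneer anomaly and the residuals of the planets}

\subsection{Stability}

A real fit is never exact, so we must ask what a small residual can hide.
Fix the units and let $s(t)$ be the smallest singular value of $B(t)$.
It measures how well the configuration of the planets separates the
$m+1$ unknown functions. By Lemma \ref{L3}(c), it vanishes at most at
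isolated instants.

\begin{theorem}\label{T2}
Let the true system be admissible, with $N=m+2$, and let the orbit of the
Earth meet none of the others. Given $T_0,s_0>0$, there are $C,\delta>0$
with the following property. Let $I$ be any interval of length at least
$T_0$. Suppose that, on $I$,
\[
|t-\tau|,\quad|\lambda_p|,\quad|{\bf P}_j'-{\bf P}_j|,\quad
|{\bf Q}_j'-{\bf Q}_j|,\quad|(n_j'-n_j)\tau+M_j'-M_j|
\]
are all at most $\delta$, and that $|R_j-D_j'|\le\epsilon$ for all the
planets. Then there is a trivial distortion $(t^*,\lambda^*)$ such that
\begin{equation}
|t(\tau)-t^*(\tau)|+\sum_{p\in\cA}|\lambda_p(\tau)-\lambda_p^*|
\le C\epsilon
\label{stab}
\end{equation}
at every $\tau\in I$ with $s(\tau)\ge s_0$.
\end{theorem}

\pf The letter $C$ denotes constants independent of $I$ and of $\delta$.

{\it Normalization.} Define $t^*$ by $n_0t^*+M_0=n_0'\tau+M_0'$. Put
$\alpha=a_0'e_0'/(a_0e_0)$ if $1\in\cA$, and $\alpha=1$ otherwise. Use
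$t^*$ in place of $\tau$, and divide the measured and fitted lengths by
$\alpha$. For small $\delta$, this changes $\delta$ and $\epsilon$ by
bounded factors. It replaces $T_0$ and $s_0$ by at least half their
values, since $s$ is uniformly Lipschitz. We must now bound
$\eta=(\xi,\lambda)$, where $\xi=t-\tau$.

Take any window of length $T_0/2$ in $I$ and put the origin of time at
its start. Let $\Delta$ be the vector of the differences $\Delta e_j$,
$\Delta n_j$, $\Delta M_j$ and of the coefficients of the polynomials
$H_j=F_j'-F_j$, the last two being written in the same variables. Then
$|\Delta|\le C\delta$. The normalization says that
$\Delta n_0=\Delta M_0=0$ and, if $1\in\cA$, that the $H_j$ have no
$z_0^2$ term. Let $V(t;\Delta)$ be the first-order change of the vector
$(D_j)$. It is defined for any normalized $\Delta$, with each $H_j$ a
real trigonometric polynomial of degree at most two in $E_0,E_j$.

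{\it The linear problem.} We claim that if $V(t;\Delta)=B(t)\eta(t)$ on
an interval, for some function $\eta$, then $\Delta=0$. Multiplied by
$2D_j$, the equation reads
\begin{equation}
H_j+\sum_{l=0,j}\frac{\partial_lF_j}{\rho_l}
\big(\Delta M_l+t\,\Delta n_l+\Delta e_l\sin E_l-n_l\xi\big)
=2\sum_{p\in\cA}\lambda_pD_j^{p+1}.
\label{lin}
\end{equation}
By Lemma \ref{L3}(c), $\eta$ can be computed from any $m+1$ planets. It
is therefore an algebraic function of $t$ and $z_0$ alone.

Regard (\ref{lin}) as an identity in $z_j$. By Lemma \ref{L3}(b), the
bracket with $l=j$ must vanish at both roots of $\rho_j$, where
$\sin E_j$ takes opposite nonzero values. So $\Delta e_j=0$ and
$n_j\xi=\Delta M_j+t\Delta n_j$. That bracket is thus identically zero,
and $\xi$ is affine in $t$.

The left side is now a Laurent polynomial of degree at most two in $z_j$,
whose coefficient of $z_j^2$ is constant. Its growth gives $\lambda_p=0$
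for $p\ge2$. Lemma \ref{L3}(a) gives $\lambda_0=0$, and the coefficient
of $z_j^2$ shows that $\lambda_1$ is constant.

The term with $l=0$ can then have no pole at $\rho_0=0$, so
$\Delta e_0=0$ and $\xi=0$. Hence $\Delta M_j=\Delta n_j=0$ and
$H_j=2\lambda_1F_j$. The normalization gives $\lambda_1=0$, and the claim
follows.

{\it The estimate.} Since $\Delta$ has finitely many components, the
claim provides finitely many instants $\tau_i$ in the window, with
$s(\tau_i)>0$, such that
\begin{equation}
|\Delta|\le C\sum_i{\rm dist}\big(V(\tau_i;\Delta),\,
{\rm image\ of\ }B(\tau_i)\big).
\label{coer}
\end{equation}
The same instants serve for nearby values of the initial phases $M_j$,
and these phases range over a compact torus. So $C$, the number of
instants, and a lower bound $s_1\in(0,s_0/2]$ for the $s(\tau_i)$ can be
chosen independently of the window.

The distances are bounded away from zero, so Taylor's formula gives
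\[
|B\eta-V|\le C(\epsilon+\delta|\Delta|+\delta|\eta|).
\]
For small $\delta$ it follows that $|\eta|\le C(\epsilon+|\Delta|)$
wherever $s\ge s_1$. At those instants
$|B\eta-V|\le C(\epsilon+\delta|\Delta|)$. Inserting this in (\ref{coer})
and decreasing $\delta$ gives $|\Delta|\le C\epsilon$. Hence
$|\eta|\le C\epsilon$ wherever $s\ge s_0/2$ in the window. Every point of
$I$ lies in such a window. \epf

Consider a spaceship whose distance and radial speed are at most
$D_{\max}$ and $v_{\max}$. At the instants covered by (\ref{stab}), its
measured range differs from an undistorted Newtonian one by at most a
constant times $\epsilon\,(v_{\max}+\sum_pD_{\max}^p)$. The constant does
not grow with the time of observation $T$, whereas the range anomaly
corresponding to (\ref{anom}) is $a_{\rm P}T^2/2$.

\subsection{The size of the effect for slow distortions}

We have not evaluated $C$ in general. If the distortion is adiabatic, as
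supposed in \cite{RT08}, one planet is enough and the corresponding
constant is explicit.

Take $\cA=\{1\}$. On $0\le\tau\le T$, let $t-\tau=\varphi(x)$ and
$\lambda_1=\psi(x)$, where $x=\tau/T$ and $\varphi,\psi$ are fixed
continuous functions. Let $\|\cdot\|$ be the norm of $L^2[0,1]$. Write
$\varphi^\perp$ for $\varphi$ minus its best affine approximation, and
$\bar\psi$ for the mean of $\psi$. Put $D=D_1$, and let
$\langle\cdot\rangle$ denote the average over the two mean anomalies.

\begin{proposition}\label{P1}
Let the two orbits be disjoint, with $n_1/n_0$ irrational. To first order
in the distortion, the least mean square range residual after refitting
all the elements tends, as $T\to\infty$, to
\begin{equation}
\epsilon_\infty^2=\langle\dot D^2\rangle\,\|\varphi^\perp\|^2
+\langle D^2\rangle\,\|\psi-\bar\psi\|^2 .
\label{slow}
\end{equation}
\end{proposition}

\pf The first-order residual is $\varphi\dot D+\psi D-U-xW$. Here $W$
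comes from the mean motions and ranges over the span ${\cal W}$ of
$\partial D/\partial M_0$ and $\partial D/\partial M_1$. The term $U$
comes from the other elements. It ranges over a finite-dimensional space
of continuous functions of the mean anomalies that contains ${\cal W}$
and $D$. Note that $\dot D\in{\cal W}$, and that $\langle DW\rangle=0$
because $DW$ is a derivative on the torus.

By Weyl's equidistribution theorem, the time averages that enter the
least squares problem tend to $\int_0^1\langle\cdot\rangle\,\dd x$. The
limiting Gram matrix of a basis of the functions $U+xW$ is positive
definite, so the minima converge too. In the limit, the affine part of
$\varphi$ and the mean of $\psi$ are absorbed by $U+xW$. What remains is
$\varphi^\perp\dot D+(\psi-\bar\psi)D$. It is orthogonal to every $U+xW$,
and its two terms are orthogonal to each other. \epf

For a spaceship, the part of the range distortion that is not a change of
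units has root mean square at most
$v_{\max}\|\varphi^\perp\|+D_{\max}\|\psi-\bar\psi\|$. By (\ref{slow})
and the Cauchy--Schwarz inequality, this is at most $K\epsilon_\infty$,
with
\begin{equation}
K^2=v_{\max}^2/\langle\dot D^2\rangle+D_{\max}^2/\langle D^2\rangle .
\label{K}
\end{equation}

The numbers that follow are estimates, since they apply a limit formula
to an interval of about five synodic periods. For Mars, with the averages
taken over circular coplanar orbits,
\[
\langle D^2\rangle^{1/2}=(a_0^2+a_1^2)^{1/2}=1.82\ {\rm AU},\qquad
\langle\dot D^2\rangle^{1/2}=(n_0-n_1)\,a_0/\sqrt2=9.9\ {\rm km/s}.
\]
The Pioneer 10 data of \cite{And02} span $T=11.5$ yr, with
$D_{\max}\simeq72$ AU and $v_{\max}\simeq43$ km/s, the motion of the
Earth included. Hence $K\simeq40$. If $\psi=0$, as in \cite{RT08}, only
the first term of (\ref{K}) is needed and $K\simeq4.3$.

After removing its affine part, the signal $a_{\rm P}\tau^2/2$ has root
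mean square $a_{\rm P}T^2/(2\sqrt{180})=4.3\times10^3$ km. A slow
distortion that produced it would thus leave Mars with residuals of at
least about $100$ km, or about $1000$ km if $\psi=0$. For comparison, the
Viking ranges, taken a decade earlier, were accurate to $12$ m
\cite{And98}.

\section{Summary and conclusions}

(i) For Keplerian planets, the only distortions (\ref{dist}) compatible
with the ranges to $m+2$ of them are changes of units. In particular, no
choice of the march in the model of \cite{RT08} gives an anomaly while
preserving the cartography. This does not depend on the mechanism that
causes the drift, so no theory of quantum gravity is needed to decide the
matter.

(ii) The number $m+2$ is optimal. With fewer targets a distortion can be
hidden on a short interval, so the success of a time distortion in
fitting one body is weak evidence for it.

(iii) The result is stable, uniformly in the time of observation. For
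slow changes of the clock and of the light speed, (\ref{slow}) gives the
first-order residual that survives the refitting of the orbits.

Some limits should be kept in mind. The theorems concern Keplerian orbits
and instantaneous ranges known throughout an interval. Mutual
attractions, light time and relativistic terms must be corrected for in
the data, and any error in doing so counts as part of $\epsilon$. Laws
that depend on the direction or on the nature of the target lie outside
(\ref{dist}). We have analyzed no tracking data, and we claim no new
numerical limit on a constant drift. A fit of modern ephemerides with a
free clock would evaluate $C$ and turn Theorem \ref{T2} into an
observational limit on drifts of arbitrary form.

\begin{thebibliography}{99}

\bibitem{RT08} A. F. Ra\~nada and A. Tiemblo, Proposal of an explanation
of the Pioneer anomaly, arXiv:0804.1904.

\bibitem{RT09} A. F. Ra\~nada and A. Tiemblo, On the compatibility of a
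proposed explanation of the Pioneer anomaly with the cartography of the
solar system, arXiv:0909.0912.

\bibitem{And98} J. D. Anderson {\it et al.}, Phys. Rev. Lett. {\bf 81},
2858 (1998).

\bibitem{And02} J. D. Anderson {\it et al.}, Phys. Rev. D {\bf 65},
082004 (2002).

\bibitem{Tur12} S. G. Turyshev {\it et al.}, Phys. Rev. Lett. {\bf 108},
241101 (2012).

\bibitem{Kop12} S. M. Kopeikin, Phys. Rev. D {\bf 86}, 064004 (2012).

\bibitem{Hel83} R. W. Hellings {\it et al.}, Phys. Rev. Lett. {\bf 51},
1609 (1983).

\bibitem{Gen18} A. Genova {\it et al.}, Nature Commun. {\bf 9}, 289
(2018).

\bibitem{Bis21} L. Biskupek, J. M\"uller and J.-M. Torre, Universe
{\bf 7}, 34 (2021).

\bibitem{Fie24} A. Fienga and O. Minazzoli, Living Rev. Relativ.
{\bf 27}, 1 (2024).

\bibitem{Lam06} C. L\"ammerzahl, O. Preuss and H. Dittus, Is the physics
within the Solar system really understood?, arXiv:gr-qc/0604052.

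\bibitem{Car06} M. Carrera and D. Giulini, On Doppler tracking in
cosmological spacetimes, arXiv:gr-qc/0605078.

\bibitem{Cle57} G. M. Clemence, Rev. Mod. Phys. {\bf 29}, 2 (1957).

\bibitem{Soi07} K. M. Soileau, State vector determination by a single
tracking satellite, arXiv:0705.1155.

\bibitem{Nay26} A. Nayeri, Time and Space {\bf 2}(4), 13 (2026),
arXiv:2612.45711.

\bibitem{Ax71} J. Ax, On Schanuel's conjectures, Ann. of Math. {\bf 93},
252 (1971).

\bibitem{JK25} R. Jaoui and J. Kirby, Integration in finite terms and
exponentially algebraic functions, arXiv:2510.26248.

\end{thebibliography}

\end{document}
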